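# A short elementary proof of the lower bound for disjunct matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shangguan and Ge proved that a $d$-disjunct matrix with $t$ rows and more than $t$ columns has $t\ge\frac{15+\sqrt{33}}{24}d^2$. Hu and Zhang recently improved this to $t\ge(d+1)^2$, using Stehlík's theorem on critical hypergraphs. We give a self-contained proof of the stronger bound in under a page. Apart from double counting, it uses two facts: more than $k$ vectors in $\mathbb R^k$ are linearly dependent, and $a+b\ge2\sqrt{ab}$.

## 1. Introduction

Identify each column of a binary $t\times n$ matrix with the set of rows in which it has a 1. The matrix is *$d$-disjunct* if no column is contained in the union of at most $d$ other columns. (The definition is often given with exactly $d$ other columns. That version is equivalent when $n>d$, which it tacitly assumes, being vacuous otherwise.)

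Let $T(d)$ be the least $t$ for which there is a $d$-disjunct $t\times n$ matrix with $n>t$. In group testing, this is the least number of tests at which a disjunct design beats testing every item individually.

### Previous results

Bassalygo proved $T(d)\ge\binom{d+2}{2}$; see [2]. Erdős, Frankl and Füredi [3] observed that affine planes give $T(d)\le(d+1)^2$ when $d+1$ is a prime power. They conjectured that $T(d)\ge(d+1)^2$ for all $d$. The later general lower bounds are as follows.

| Authors | Lower bound on $T(d)$ | Main ingredients |
|---|---|---|
| Shangguan and Ge [8] | $\frac{15+\sqrt{33}}{24}d^2$ | Erdős–Gallai matching theorem [4], private pairs, induction on $d$, cases by column weight |
| Zhao [10] | $0.9283d^2-O(d)$ | the method of [8], a differential equation, interval arithmetic |
| Huang and Liu [6] | $d^2+d+2$ | Stehlík's theorem [9], private and pseudo-private pairs |
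| Hu and Zhang [5] | $(d+1)^2$ | Stehlík's theorem [9], a weighted covering inequality, a linear dependence among the columns |

The proof of Hu and Zhang settles the conjecture and is the simplest that I know of. They reduce the problem in a few lines to a weighted covering inequality. The difficulty lies in that inequality, which they derive from Stehlík's theorem that a connected $\tau$-critical hypergraph has at least $2\tau-1$ edges. Stehlík's theorem generalises a theorem of Gallai on colour-critical graphs.

### What is new

We prove the following statement from first principles.

**Theorem.** *Let $A_1,\dots,A_n$ be subsets of $\{1,\dots,t\}$, where $n>t\ge1$. Then some $A_i$ is contained in the union of at most $\sqrt t$ of the sets $A_j$ with $j\ne i$.*

In a $d$-disjunct matrix such a cover must use at least $d+1$ columns, so $\sqrt t\ge d+1$. Since $15+\sqrt{33}<24$, we obtain:

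**Corollary.** *For every $d\ge1$, every $d$-disjunct $t\times n$ matrix with $n>t$ satisfies*
$$t\ \ge\ (d+1)^2\ >\ \frac{15+\sqrt{33}}{24}\,d^2 .$$

This contains the main theorem of Shangguan and Ge [8, Theorem I.2], and also their theorem for constant column weight [8, Theorem I.1].

The bound $(d+1)^2$, the covering inequality (in an equivalent form) and the reduction in Section 3 are due to Hu and Zhang. **The new contribution is the direct proof of the covering inequality in Section 2.** Two elementary steps replace both Stehlík's theorem and the derivation of the inequality from it. As a result, the whole proof needs no theorem from matching theory or hypergraph theory.

## 2. The covering inequality

**Lemma.** *Let $U$ be a finite set, and let $(A_j)_{j\in J}$ be a finite family of sets with weights $w_j\ge0$. Suppose that every $x\in U$ has positive load*
$$\ell(x)=\sum_{j\in J:\ x\in A_j}w_j .$$
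*Then $U$ can be covered by at most $\Phi/2$ of the sets $A_j$, where*
$$\Phi=\sum_{j\in J}w_j+\sum_{x\in U}\frac1{\ell(x)} .$$

*Proof.* We use induction on $|J|$. If $U$ is empty, no sets are needed. This includes the case $J=\varnothing$, so assume that $U$ and $J$ are nonempty.

*Case 1: $|J|>|U|$. We discard a set without increasing $\Phi$.*

The incidence vectors of the sets $A_j\cap U$ are linearly dependent. So there are reals $z_j$, not all zero, with $\sum_{j:\,x\in A_j}z_j=0$ for every $x\in U$. Changing all signs if necessary, assume $\sum_j z_j\ge0$. Then some $z_j$ is positive. Replace each $w_j$ by $w_j-\varepsilon z_j$, where
$$\varepsilon=\min\{w_j/z_j:\ z_j>0\}.$$
The weights stay nonnegative, their sum does not increase, and the loads on $U$ do not change. Some set now has weight $0$. Discard it and apply induction.

*Case 2: $|J|\le|U|$. We use one set and decrease $\Phi$ by at least $2$.*

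Put $s_j=\sum_{x\in A_j\cap U}1/\ell(x)$. Then
$$\sum_{j\in J}w_js_j=\sum_{x\in U}\frac{\ell(x)}{\ell(x)}=|U|\ge|J| .$$
Hence $w_is_i\ge1$ for some $i\in J$, and so
$$w_i+s_i\ge2\sqrt{w_is_i}\ge2 .$$
Remove $i$ from $J$ and remove the points of $A_i$ from $U$. The remaining points keep their loads, so $\Phi$ decreases by exactly $w_i+s_i$. By induction, $U\setminus A_i$ is covered by at most $\Phi/2-1$ sets. Together with $A_i$, they cover $U$. ∎

## 3. Proof of the Theorem

We follow the reduction in [5, Section 3]. Since $n>t$, the incidence vectors of $A_1,\dots,A_n$ satisfy a nontrivial linear relation. Separate its positive and negative coefficients. This gives disjoint index sets $I$ and $J$, not both empty, and weights $w_j>0$ for $j\in I\cup J$, such that for every point $x$
$$\ell(x):=\sum_{i\in I:\ x\in A_i}w_i=\sum_{j\in J:\ x\in A_j}w_j .$$
After exchanging $I$ and $J$ if necessary and rescaling, we may assume that
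$$\sum_{j\in J}w_j\ \le\ \sum_{i\in I}w_i=\sqrt t .$$

If $i\in I$ and $x\in A_i$, then $\ell(x)\ge w_i>0$. Double counting gives
$$\sum_{i\in I}w_i\sum_{x\in A_i}\frac1{\ell(x)}=\sum_{x:\ \ell(x)>0}\frac{\ell(x)}{\ell(x)}\le t .$$
The weights on $I$ sum to $\sqrt t$, so some $i\in I$ satisfies $\sum_{x\in A_i}1/\ell(x)\le\sqrt t$.

Apply the Lemma to $U=A_i$ and the weighted family $(A_j)_{j\in J}$. Here $\Phi\le\sqrt t+\sqrt t$, so $A_i$ is covered by at most $\sqrt t$ sets $A_j$ with $j\in J$. Since $i\notin J$, this proves the Theorem. ∎

## 4. Comparison and credit

Nothing in this section is needed for the proof.

Let $U$ be nonempty, and let $\tau$ be the least number of sets that cover it. Multiplying all weights in the Lemma by the best common factor gives
$$\tau^2\le\Big(\sum_{j\in J}w_j\Big)\Big(\sum_{x\in U}\frac1{\ell(x)}\Big).$$
For total weight $1$, this is the inequality of Hu and Zhang [5, Lemma 2.2].

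Their proof passes to the downward closure of the family and shows that a minimal counterexample is critical. It treats the disconnected case by renormalising on each component and applying Cauchy–Schwarz. In the connected case it removes one set, chosen by the same identity $\sum_j w_js_j=|U|$ that we use. It counts only the decrease $s_i$ in the reciprocal sum. To make that decrease large enough it needs $|U|\ge2\tau-1$, which is Stehlík's theorem in dual form.

Our proof also counts the weight $w_i$ of the removed set. That weight can be negligible when there are many sets, so Case 1 first moves all the weight onto at most $|U|$ sets. Averaging then gives $w_is_i\ge1$, and no structural information about the family is required.

The weight shift in Case 1 is the standard step in the proof of Carathéodory's theorem on convex hulls. Alternating such a step with a counting argument is the pattern of iterated rounding, as in Beck and Fiala [1] and Jain [7].
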